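# Sparse Frustration and a Circle of Pure States in the Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Gibbs states of the square-lattice Ising model with sparse bond disorder, at every temperature below the critical one. Sparseness is understood gauge invariantly: finitely many plaquettes are frustrated, and the bond magnitudes differ from one by a summable amount. The answer depends only on the Wilson loop $\mathcal W$ at infinity. For $\mathcal W=+1$ there are two pure states. For $\mathcal W=-1$, and in particular for a single frustrated plaquette, the pure states form a circle. Each contains one semi-infinite domain wall with a definite asymptotic direction, and carrying this direction once around the plane reverses all spins. For a single frustrated plaquette, we also find the expectation of the Kadanoff–Ceva disorder operator exactly in every state. The proof shows that local wall statistics obey linear constraints whose solution space is spanned by plane waves.

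## I. Introductory remarks

Which features of a localized defect can be seen from far away? Bar-Yam and Patil [1] studied this question for sparse bond disorder in the Ising model, using decimation in 1D and the Migdal–Kadanoff approximation in 2D. They argued that finitely many altered bonds are erased in 2D, while a sign, the Wilson loop that measures frustration [2, 3], can remain relevant at the largest scales. This leaves open what the sign does to the phases of the model, and whether anything else affects them once the approximation is dropped. We settle both questions throughout the ordered phase.

For the pure ferromagnet, Aizenman and Higuchi [4, 5] proved that there are only two pure states, and Coquille and Velenik [6] gave a finite-volume version. It has long been understood that an isolated frustrated plaquette emits a string of unsatisfied bonds [2, 3], and similar strings are observed at dislocations in artificial spin ice [7].

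The closest rigorous precedent is due to Abraham, Newman and Shlosman [8]. They considered a ferromagnet on a half-plane whose frozen boundary spins change sign at one point. They showed that its pure states are labelled by the angle of the interface at sufficiently low temperature, and that every angle occurs up to $T_c$. Our model has no boundary and retains the spin flip symmetry. Being frustrated, it also lacks the FKG ordering of a ferromagnet. We know of no earlier classification of its Gibbs states.

### A. Outline and summary of results

We place the spins $\sigma_f=\pm1$ on the faces of $\mathbb Z^2$. Bonds then correspond to edges $e$ of $\mathbb Z^2$, and plaquettes correspond to sites. The formal Hamiltonian is $-\sum_eJ_e\sigma_e$, where $J_e\in\mathbb R$ and $\sigma_e$ is the product of the two spins separated by $e$. A site $x$ is *frustrated* if $\prod_{e\ni x}J_e<0$.

We call $J$ *sparse* if finitely many sites are frustrated and $\sum_e\big||J_e|-1\big|<\infty$. Let $B_n=[-n,n]^2\cap\mathbb Z^2$. The Wilson loop

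$$\mathcal W=\prod_{e\text{ leaving }B_n}\operatorname{sgn}J_e$$

is then independent of $n$ for large $n$. For example, finitely many arbitrary bonds together with $N$ disjoint half-lines of bonds $J_e=-1$ are sparse, with $\mathcal W=(-1)^N$.

Throughout, $\beta>\beta_c=\frac12\log(1+\sqrt2)$. Set

$$\kappa=\sinh2\beta+\frac1{\sinh2\beta}>2,\qquad \mathcal C=\{t\in\mathbb R^2:\cosh t_1+\cosh t_2=\kappa\}.$$

Let $t(\theta)$ be the point of $\mathcal C$ with outward normal $(\cos\theta,\sin\theta)$. For a path $\pi$ in $\mathbb Z^2$, the Kadanoff–Ceva operator [9] is

$$D_\pi=\exp\Big(-2\beta\sum_{e\in\pi}J_e\sigma_e\Big).$$

A *pure state* is an extremal Gibbs measure. States carry the topology of local convergence.

**Theorem.** *Let $J$ be sparse and $\beta>\beta_c$.*

*(a) If $\mathcal W=+1$, there are exactly two pure states.*

*(b) If $\mathcal W=-1$, there is a homeomorphism $\varphi\mapsto\mu_\varphi$ from $\mathbb R/4\pi\mathbb Z$ onto the set of pure states. The spin flip sends $\mu_\varphi$ to $\mu_{\varphi+2\pi}$. In $\mu_\varphi$, almost surely exactly one domain wall extends to infinity. It is semi-infinite and has asymptotic direction $\varphi$.*

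*(c) Suppose that $|J_e|\equiv1$ and that the origin $o$ is the only frustrated site. Then, for every path $\pi$ from $o$ to $x$,*

$$\mu_\varphi(D_\pi)=e^{t(\varphi)\cdot x}.\tag{1}$$

*The expectation of any local observable that is even under the spin flip is a Laurent polynomial in $e^{t_1(\varphi)}$ and $e^{t_2(\varphi)}$.*

Part (a) follows quickly from [4, 5]. The new results are (b) and (c).

In Section II we reduce the problem to one frustrated site. In Section III we show that, whatever the boundary condition, only one long wall comes near that site. Section IV classifies the flip-symmetric states by counting dimensions. Section V splits these into pure states and determines their topology. Two auxiliary results are proved in the appendices.

## II. Sparse disorder in 2D

### A. Reduction to a single frustrated plaquette

Call the positive horizontal axis the *seam*. Let $J^\circ_e=-1$ on the seam and $J^\circ_e=1$ elsewhere, so that only $o$ is frustrated. For an edge set $\eta$, write $\partial\eta$ for its set of vertices of odd degree.

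Let $N$ be the set of negative bonds of a sparse $J$. Then $\partial N$ is finite and $\mathcal W=(-1)^{|\partial N|}$. If $\mathcal W=-1$, choose a finite edge set $N'$ with $\partial N'=\partial N\triangle\{o\}$. The set $N\triangle N'\triangle\text{seam}$ has even degree everywhere, so it is the boundary of a set of faces. Flipping the spins on those faces is a gauge transformation, after which $\sum_e|J_e-J^\circ_e|<\infty$.

The function $\Delta=\sum_e(J_e-J_e^\circ)\sigma_e$ is therefore bounded and continuous. By the DLR equations, the map

$$\mu\mapsto e^{\beta\Delta}\mu/\mu(e^{\beta\Delta})$$

is a homeomorphism from the Gibbs states of $J^\circ$ onto those of $J$. It commutes with the spin flip and preserves null sets. It also preserves purity, since purity is equivalent to tail triviality [10, Ch. 7].

If $\mathcal W=+1$, the same argument without the seam reduces $J$ to the pure ferromagnet, and (a) follows from [4, 5]. From now on $J=J^\circ$.

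### B. Domain walls

Let $\eta=\{e:J_e\sigma_e=-1\}$ be the set of unsatisfied bonds. It satisfies $\partial\eta=\{o\}$ and determines the spins up to a global sign. Each unsatisfied bond has relative weight $w=e^{-2\beta}$.

To separate walls that touch, replace every site $x$ by a short path $x'-x-x''$. Attach the north and east edges to $x'$, and the south and west edges to $x''$. The two new edges have weight $1$. In estimates, all three vertices are regarded as located at $x$.

The set $\eta$ extends uniquely to this *split lattice* with $\partial\eta=\{o\}$. Lattice degrees are now at most three, and $o$ has lattice degree two. The components of $\eta$ are therefore cycles, doubly infinite paths, and one semi-infinite path $\gamma$ starting at $o$. We call $\gamma$ the *string*.

For a finite edge set $H$ in either lattice, define

$$Z_H(A)=\sum_{\eta\subset H,\ \partial\eta=A}w(\eta),\qquad \langle A\rangle_H=\frac{Z_H(A)}{Z_H(\varnothing)},$$

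where $w(\eta)$ is the product of the edge weights. Let $P_H^A$ be the probability measure proportional to the terms of $Z_H(A)$.

Write $E_n$ for the edges with both ends in $B_n$, and $\widehat E_n$ for the corresponding part of the split lattice. Write $\partial B_n=B_n\setminus B_{n-1}$. Flipping faces inside the box generates all even subgraphs of $E_n$. Consequently, in any Gibbs state,

$$\text{given the spins outside the box, }\ \eta\cap\widehat E_n\text{ has law }P^A_{\widehat E_n}.\tag{2}$$

Here $A$ consists of $o$ and the vertices at which walls enter the box. The vertices of $A$ have degree at most two in $\widehat E_n$. Thus $\eta\cap\widehat E_n$ consists of disjoint cycles and paths that pair up $A$.

For a Gibbs state $\mu$, set $u_\mu(x)=\mu(D_\pi)$, where $\pi$ runs from $o$ to $x$. Since $D_\pi$ is the factor by which the weight changes under $\eta\mapsto\eta\triangle\pi$, we have, for large $n$,

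$$u_\mu(x)=\mu\left(\frac{\langle A\triangle\{o\}\triangle\{x\}\rangle_{\widehat E_n}}{\langle A\rangle_{\widehat E_n}}\right).\tag{3}$$

In particular, $u_\mu$ is positive and independent of $\pi$, and $u_\mu(o)=1$.

### C. The dual ferromagnet

By the high-temperature expansion, $\langle A\rangle_H$ is a spin correlation of the Kramers–Wannier dual ferromagnet, with $\tanh\beta^*=w$ and hence $\beta^*<\beta_c$. Edges of weight one correspond to infinite couplings. Griffiths' inequalities give

$$\langle A\rangle_H\text{ increases with }H,\qquad \langle A\triangle A'\rangle_H\ge\langle A\rangle_H\langle A'\rangle_H.\tag{4}$$

We use two published facts about the infinite-volume dual two-point function $G(x)$. First, its exponential decay rate is [11, Theorem 2]

$$\tau(x)=\max_{t\in\mathcal C}t\cdot x,$$

and $G(x)\le e^{-\tau(x)}$ by (4). Second, uniformly as $|x|\to\infty$,

$$G(x)=\Phi(x/|x|)\,|x|^{-1/2}e^{-\tau(x)}(1+o(1)),\tag{5}$$

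with $\Phi$ positive and continuous [12, Theorem A].

The curve $\mathcal C$ is smooth and strictly convex, which has three consequences:

- The norm $\tau$ is $C^1$ away from zero, with gradient $t(\theta)$ in direction $\theta$.
- We have $t(\theta)\cdot x<\tau(x)$ unless $x$ lies on the ray of direction $\theta$.
- The triangle inequality for $\tau$ is strict for nonzero vectors that do not point in the same direction.

In Appendix B we derive the standard finite-volume bound

$$\langle\{x\}\triangle\{y\}\rangle_{\widehat E_n}\ge e^{-\tau(y-x)-o(n)},\qquad\text{uniformly in }x,y\in B_n.\tag{6}$$

## III. Domain walls around a frustrated plaquette

### A. The cost of prescribed walls

We begin with a version of the random-line inequalities of [12, 13].

**Lemma 1.** *Fix vertices $x_1,y_1,\dots,x_k,y_k$. Let $\mathcal E$ be the event that self-avoiding paths $\gamma_i$ from $x_i$ to $y_i$ can be removed from $\eta$ in succession, each meeting the remaining edges at most in $y_i$. Put $A'=A\triangle\{x_1\}\triangle\{y_1\}\triangle\cdots\triangle\{y_k\}$. Then*

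$$P_H^A(\mathcal E)\le e^{-\sum_i\tau(y_i-x_i)}\,\frac{\langle A'\rangle_H}{\langle A\rangle_H}.$$

*Proof.* We show by induction on $k$ that the total weight of $\mathcal E$ is at most $e^{-\sum_i\tau(y_i-x_i)}Z_H(A')$. The case $k=0$ is trivial.

Given $\gamma_1$, obtain $H_1$ from $H$ by deleting all edges that meet a vertex of $\gamma_1$ other than $y_1$. On $\mathcal E$ we have $\eta\setminus\gamma_1\subset H_1$. By induction and (4), the weight of $\mathcal E$ is at most

$$e^{-\sum_{i\ge2}\tau(y_i-x_i)}\langle A'\rangle_H\sum_{\gamma_1}w(\gamma_1)Z_{H_1}(\varnothing).$$

If $\zeta\subset H_1$ is even, we can recover $\gamma_1$ from $\gamma_1\cup\zeta$ by walking from $x_1$ until we reach $y_1$. The last sum is therefore at most $Z_H(\{x_1\}\triangle\{y_1\})\le e^{-\tau(y_1-x_1)}Z_H(\varnothing)$. ∎

Apply the lemma in (2) to the pairs $(o,x)$ and $(x,y)$. Averaging with (3) and letting $n\to\infty$, we find that every Gibbs state satisfies

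$$\mu(\gamma\text{ visits }x\text{ and then }y)\le e^{-\tau(x)-\tau(y-x)}u_\mu(y).\tag{7}$$

The case $x=y$ is included.

### B. The string excludes other long walls

Suppose a second long wall passes near $o$. There are then three arms running from the center to the boundary, and two of them can be joined by a shortcut. We now make this quantitative. Comparing different pairings of wall endpoints is also the starting point of [6].

**Lemma 2.** *There are $\varepsilon,c>0$ such that the following holds for all large $n$ and all boundary conditions in (2). With probability at least $1-e^{-cn}$, the only path component of $\eta\cap\widehat E_n$ that meets $B_{\varepsilon n}$ is the one starting at $o$.*

*Proof.* Otherwise the path from $o$ ends at some $b_1\in A$, and another path joins $b_2,b_3\in A$ through a vertex $z$ of $B_{\varepsilon n}$. Apply Lemma 1 to the pairs $(o,b_1)$, $(b_2,z)$ and $(z,b_3)$. By (4), $\langle A\rangle\ge\langle A'\rangle\langle\{o,b_1,b_2,b_3\}\rangle$. The probability for given $b_1,b_2,b_3,z$ is thus at most

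$$\frac{\exp[-\tau(b_1)-\tau(b_2)-\tau(b_3)+2\tau(z)]}{\langle\{o,b_1,b_2,b_3\}\rangle_{\widehat E_n}}.$$

Two of the three vectors, say $b_i$ and $b_j$, make an angle of at most $2\pi/3$. The strict triangle inequality and compactness of the boundary of $[-1,1]^2$ give a constant $c_0>0$ such that

$$\tau(b_i-b_j)\le\tau(b_i)+\tau(b_j)-c_0n.$$

Let $b_l$ be the third vector. By (4) and (6), the denominator is at least $\exp[-\tau(b_i-b_j)-\tau(b_l)-o(n)]$. The ratio is therefore at most $\exp[-c_0n+2\tau(z)+o(n)]$. Choose $\varepsilon$ so that $2\tau(z)\le c_0n/2$, and sum over the $O(n^5)$ choices of vertices. ∎

A doubly infinite component of $\eta$ would violate the event in Lemma 2 for all large $n$. Hence, in every Gibbs state, the string is almost surely the only infinite component.

## IV. Gauge invariant observables in the IR

### A. Linear constraints

Fix $r\ge1$ and regard $E_r$ as part of the unsplit lattice. For each subset $Y\subset\partial B_r$ of odd size, define

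$$p_\mu(Y)=\frac{\mu\big(\partial(\eta\cap E_r)=Y\cup\{o\}\big)}{Z_{E_r}(Y\cup\{o\})}.$$

By (2), a configuration $\zeta\subset E_r$ with $\partial\zeta=Y\cup\{o\}$ has probability $w(\zeta)p_\mu(Y)$. Thus $p_\mu$ determines the law of $\eta\cap E_r$. In particular,

$$u_\mu(x)=\sum_YZ_{E_r}(Y\triangle\{x\})\,p_\mu(Y),\qquad x\in B_r.\tag{8}$$

The vector $p_\mu$ has $2^{8r-1}$ entries, but we now show that $8r$ of them determine the rest. Order $\partial B_r$ counterclockwise, starting from $(r,1)$.

**Lemma 3.** *There are numbers $z(X)$, indexed by the even subsets of $\partial B_r$ and depending only on $r$ and $\beta$, with the following property. For every Gibbs state and every $Y=\{y_1<\dots<y_k\}$ with $k$ odd,*

$$p_\mu(Y)=\sum_{j=1}^k(-1)^{j-1}z(Y\setminus\{y_j\})\,p_\mu(\{y_j\}).\tag{9}$$

*Proof.* We first obtain the relation in a random finite domain, and then show that its coefficients converge.

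Take $n$ large. In (2), condition also on all path components other than the one from $o$. Let $\Omega$ be $\widehat E_n$ with all edges meeting those components deleted. The remaining configuration has law $P_\Omega^{\{o,b\}}$, where $b$ is the one unused boundary vertex of $A$. By Lemma 2, $\Omega\supset\widehat E_{\varepsilon n}$ with probability tending to one.

On that event, undo the splitting in $B_r$ and delete $E_r$. Call the resulting graph $\Omega^\circ$. The conditional version of $p_\mu$ is

$$p_\Omega(Y)=\frac{Z_{\Omega^\circ}(Y\cup\{b\})}{Z_\Omega(\{o,b\})}\le\frac1{Z_{E_r}(Y\cup\{o\})}.$$

The graph $\Omega^\circ$ lies in an annulus, with $\partial B_r$ on the inner boundary and $b$ on the outer boundary. Let $\ell$ be the horizontal half-line running to the right from $(r,\frac12)$. Define $Z^\ell$ like $Z$, but with an extra factor $-1$ for each edge that crosses $\ell$. The identity (A1) of Appendix A says that $p_\Omega$ satisfies (9) with coefficients

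$$z_\Omega(X)=Z^\ell_{\Omega^\circ}(X)\big/Z^\ell_{\Omega^\circ}(\varnothing),$$

provided the denominator is nonzero.

To control these coefficients, view the even subgraphs of $\Omega^\circ$ as the domain walls of a ferromagnet on the faces, with plus boundary condition. The coupling is $\beta$ across edges of weight $w$, zero across edges of weight one, and infinite across absent edges. Write $\mathbb E^+_\Omega$ for its expectation, and let $h$ be the face in which $\ell$ starts. The number of walls crossing $\ell$ is odd exactly when $\sigma_h=-1$. Therefore

$$\frac{Z^\ell_{\Omega^\circ}(\varnothing)}{Z_{\Omega^\circ}(\varnothing)}=\mathbb E_\Omega^+[\sigma_h]\ge m^*>0,$$

where $m^*$ is the spontaneous magnetization of the pure model.

For each $X$, fix an edge set $\pi_X\subset E_{r+1}\setminus E_r$ with $\partial\pi_X=X$. The substitution $\eta\mapsto\eta\triangle\pi_X$ gives

$$z_\Omega(X)=\pm\frac{\mathbb E_\Omega^+\big[\sigma_h\prod_{e\in\pi_X}w^{\sigma_e}\big]}{\mathbb E_\Omega^+[\sigma_h]},$$

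with a sign that depends only on $\pi_X$.

Numerator and denominator are fixed finite linear combinations of ferromagnetic spin correlations. By Griffiths' inequalities, each such correlation decreases as $\Omega$ grows. It is thus squeezed between its values for $\widehat E_{\varepsilon n}$ and $\widehat E_n$, which have the same limit. Hence $z_\Omega(X)\to z(X)$ uniformly in $\Omega$. Averaging the relation for $p_\Omega$ and letting $n\to\infty$ proves (9). ∎

### B. Plane wave states

We next construct a Gibbs state for each direction $\theta$. Choose sites $b_k\to\infty$ in that direction. Join $o$ to $b_k$ by following the seam up to distance $\|b_k\|_\infty$, and then following the boundary of the box of that size. Set $J_e=-1$ on this path and $J_e=1$ elsewhere, and impose plus boundary conditions on a much larger box $B_n$.

The unsatisfied bonds have law $P_{E_n}^{\{o,b_k\}}$. As $n\to\infty$, the expectation of $D_\pi$ for a path from $o$ to $x$ tends to $G(b_k-x)/G(b_k)$. By (5), this ratio tends to $e^{t(\theta)\cdot x}$ as $k\to\infty$.

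On any fixed box, these couplings eventually equal $J^\circ$. A subsequential limit of the states, first in $n$ and then in $k$, is therefore a Gibbs state for $J^\circ$. Averaging it with its spin flip gives a flip-symmetric Gibbs state $\bar\mu_\theta$ with

$$u_{\bar\mu_\theta}(x)=e^{t(\theta)\cdot x}.\tag{10}$$

### C. Completeness of the plane waves

The functions (10) are annihilated by the massive Laplacian

$$\mathcal Lu(x)=\sum_{y\sim x}u(y)-2\kappa u(x).$$

**Lemma 4.** *The restrictions of the functions $e^{t\cdot x}$, $t\in\mathcal C$, to $\partial B_r$ span $\mathbb R^{\partial B_r}$.*

*Proof.* Suppose that $c$ is supported on $\partial B_r$ and that $\sum_xc(x)e^{t\cdot x}=0$ on $\mathcal C$. Put $\lambda_i=e^{t_i}$. Modulo

$$\lambda_1+\lambda_1^{-1}+\lambda_2+\lambda_2^{-1}-2\kappa,$$

the Laurent polynomial $\sum_xc(x)\lambda_1^{x_1}\lambda_2^{x_2}$ reduces to the form $f(\lambda_1)+g(\lambda_1)\lambda_2$. For each $t_1$ near zero, the curve contains two distinct values of $t_2$. Hence $f=g=0$. This means that $c=\mathcal Lq$ for a finitely supported function $q$.

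Suppose $q\ne0$, and take a rightmost point $x$ of its support. Then $c(x+(1,0))=q(x)\ne0$, so $x_1\le r-1$. The same argument in the other three directions shows that $q$ is supported in $B_{r-1}$, where $\mathcal Lq=0$. At a maximum of $|q|$ this gives $2\kappa\le4$, a contradiction. Thus $c=0$. ∎

Let $V$ be the space of real vectors $p$ satisfying (9). Such a vector is determined by its values on singletons, so $\dim V\le8r$.

The right side of (8), evaluated on $\partial B_r$, defines a linear map $U:V\to\mathbb R^{8r}$. By Lemma 3 and (10), its image contains all the plane waves. By Lemma 4, it is onto. **Hence $U$ is a bijection, and the vectors $p_{\bar\mu_\theta}$ span $V$.**

This has two consequences for an arbitrary Gibbs state $\mu$. First,

$$p_\mu=U^{-1}\big(u_\mu|_{\partial B_r}\big).\tag{11}$$

Since $r$ is arbitrary, $u_\mu$ determines the entire law of $\eta$. It therefore determines the symmetrization $\bar\mu$ of $\mu$ under the spin flip. Equation (11) also shows that local expectations in $\bar\mu_\theta$ are Laurent polynomials in $e^{t_1(\theta)}$ and $e^{t_2(\theta)}$. In particular, $\bar\mu_\theta$ is continuous in $\theta$.

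Second, (8) shows that on $B_r$ the function $u_\mu$ is a finite linear combination of plane waves. Hence $\mathcal Lu_\mu=0$ on all of $\mathbb Z^2$.

The Choquet–Deny theorem [14] states that every positive solution of $\mathcal Lu=0$ with $u(o)=1$ equals $\int e^{t(\theta)\cdot x}\nu(d\theta)$ for a unique probability measure $\nu$. Together with (11), this gives

$$\bar\mu=\int_{\mathbb R/2\pi\mathbb Z}\bar\mu_\theta\,\nu(d\theta),\qquad\text{with }\nu\text{ unique}.\tag{12}$$

The states $\bar\mu_\theta$ are therefore exactly the extreme points of the set of flip-symmetric Gibbs states.

## V. Aspects of $\mathbb Z_2$ symmetry breaking

### A. The direction of the string

By (7) and (10),

$$\bar\mu_\theta(x\in\gamma)\le e^{-\tau(x)+t(\theta)\cdot x}.$$

This bound is summable outside any open cone around direction $\theta$. By the Borel–Cantelli lemma, the string has asymptotic direction $\theta$ almost surely.

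Let $\Xi_\theta$ be the event that the string is the only infinite component and has this direction. We have shown that $\bar\mu_\theta(\Xi_\theta)=1$. Changing finitely many spins preserves the number of infinite ends of walls and their directions, so $\Xi_\theta$ is a tail event.

### B. The pure states

Let $f_0$ be the face northwest of $o$. No cycle of $\eta$ surrounds $o$, because the string joins $o$ to infinity. A cycle around a given face must therefore cross a fixed curve from that face to $o$. Thus each face lies inside finitely many cycles, and $f_0$ lies inside none.

On $\Xi_\theta$, flip every spin once for each cycle surrounding it. The resulting configuration $\hat\sigma$ has the string as its only wall.

For $\alpha\in(0,2\pi)$, choose a self-avoiding path of faces $\rho_\alpha$ from $f_0$ to infinity. We require it not to cross the seam and to stay within bounded distance of the ray of direction $\alpha$. For $\alpha\not\equiv\theta$, the value of $\hat\sigma$ along this path is eventually

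$$S_\alpha=\sigma_{f_0}(-1)^{\#\{\text{crossings of }\rho_\alpha\text{ by }\gamma\}}.\tag{13}$$

The variable $S_\alpha$ is odd under the spin flip. It is also a tail variable on $\Xi_\theta$. Indeed, changing finitely many spins affects finitely many cycles, and so changes $\hat\sigma$ only in a bounded region.

Now take two such angles $\alpha<\alpha'$. If direction $\theta$ is not between them, a distant arc joins the two paths without crossing the string or the seam, so $S_\alpha=S_{\alpha'}$. If it is between them, the complementary arc crosses the seam once and avoids the string, so $S_\alpha=-S_{\alpha'}$.

It follows that $\Xi_\theta$ splits into two tail events, exchanged by the spin flip:

$$T_\varphi=\Xi_\theta\cap\Big\{S_\alpha=\operatorname{sgn}\sin\frac{\alpha-\varphi}2\ \text{ for all }\alpha\not\equiv\theta\Big\}.\tag{14}$$

Here $\varphi\in\mathbb R/4\pi\mathbb Z$ is either of the two lifts of $\theta$. Each event has probability $\frac12$ under $\bar\mu_\theta$. Define

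$$\mu_\varphi=\bar\mu_\theta(\,\cdot\mid T_\varphi).$$

Conditioning on a tail event preserves the DLR equations, so these are Gibbs states. They are mutually singular, and the spin flip sends $\mu_\varphi$ to $\mu_{\varphi+2\pi}$. They agree with $\bar\mu_\theta$ on even observables, so they have the properties stated in (c).

To see that $\mu_\varphi$ is pure, let $\mu'$ be a Gibbs state occurring with positive weight in a convex decomposition of it. By (12), the symmetrization of $\mu'$ is $\bar\mu_\theta$. Also $\mu'(T_\varphi)=1$, while the flip of $\mu'$ gives $T_\varphi$ probability zero. Hence $\mu'=\bar\mu_\theta(\cdot\mid T_\varphi)=\mu_\varphi$.

Conversely, let $\mu$ be pure. By (12), its symmetrization is a mixture of the pure states $\mu_\varphi$ (they depend measurably on $\varphi$, by the continuity proved next). The symmetrization is also the equal mixture of $\mu$ and its flip. Decomposition into pure states is unique [10, Ch. 7], so $\mu$ is one of the $\mu_\varphi$.

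### C. Continuity and monodromy

It remains to prove that $\mu_\varphi$ is continuous in $\varphi$. Fix $\varphi_0$ and choose $\alpha\not\equiv\varphi_0$. For $\varphi$ near $\varphi_0$, the sign $s=\operatorname{sgn}\sin\frac{\alpha-\varphi}2$ is constant, and every local observable $g$ satisfies

$$\mu_\varphi(g)=\bar\mu_\varphi\big(g\,(1+sS_\alpha)\big).$$

Define $S_\alpha^{(n)}$ by (13), with the string stopped when it first reaches $\partial B_n$. This is a local observable. It differs from $S_\alpha$ only if the string visits some $x\in\partial B_n$ and then an endpoint $y$ of an edge crossed by $\rho_\alpha$.

For such $y$, and uniformly for $\varphi$ near $\varphi_0$, we have $t(\varphi)\cdot y\le(1-\delta)\tau(y)+C$ for some $\delta\in(0,1)$. By (7) and the triangle inequality,

$$\bar\mu_\varphi\big(S_\alpha\ne S^{(n)}_\alpha\big)\le C'\sum_{x\in\partial B_n}\sum_{y\in\mathbb Z^2}e^{-\delta\tau(x)-\delta\tau(y-x)}\longrightarrow0.$$

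Thus $\mu_\varphi(g)$ is a locally uniform limit of continuous functions of $\varphi$. The map $\varphi\mapsto\mu_\varphi$ is a continuous bijection from a compact space onto a Hausdorff space, and so it is a homeomorphism. This completes the proof of the Theorem. ∎

The direction of the string can be read off from the four bonds around the frustrated plaquette. Applying (1) to a single edge $e=\{o,x\}$ gives

$$\mu_\varphi(J_e\sigma_e)=\frac{\cosh2\beta-e^{t(\varphi)\cdot x}}{\sinh2\beta}.$$

The sum over the four bonds is $4\coth2\beta-2\coth^22\beta$, independently of $\varphi$. Either one or three of these bonds are unsatisfied. In every Gibbs state, the probability of three is therefore

$$\tfrac12(\coth2\beta-1)^2.$$

Its leading term at low temperature is $2w^4$. This agrees with the cost of flipping either of the two spins at $o$ that do not border the first edge of the string.

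## VI. Concluding remarks

Below $T_c$, the Wilson loop proposed in [1] as the long-distance remnant of sparse disorder determines the space of pure states. A trivial loop leaves two points. A nontrivial loop gives a connected double cover of the circle of directions. The lattice rotation symmetry is then spontaneously broken, and each pure state is joined to its spin reversal by a continuous path of pure states.

The effect is specific to two dimensions. For $d\ge3$, the exterior of a box is simply connected. Sparse disorder is then gauge equivalent to a summable perturbation of the ferromagnet, and the argument of Section II A shows that it does not change the space of pure states.

Sparseness cannot be weakened to vanishing density without changing the conclusion. For instance, a full line of zero bonds separates the plane into two halves that order independently. We have not treated infinitely many frustrated plaquettes, or the critical point itself.

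## Appendix A: Correlations across an annulus

The following identity is a form of the fermionic Wick rule for order and disorder variables [9, 15, 16]. We prove it directly in order to fix the signs.

Let a finite weighted graph of maximum degree three be drawn in an annulus, and let $\ell$ be a transversal arc from the inner to the outer boundary. Let $Y=\{y_1,\dots,y_k\}$, with $k$ odd, lie on the inner boundary, numbered in order starting from $\ell$. Let $b$ lie on the outer boundary, and suppose that these $k+1$ vertices have degree at most two. Then

$$Z(Y\cup\{b\})\,Z^\ell(\varnothing)=\sum_{j=1}^k(-1)^{j-1}Z(\{y_j,b\})\,Z^\ell(Y\setminus\{y_j\}).\tag{A1}$$

*Proof.* Write $\chi(\eta)=\pm1$ according as $\eta$ crosses $\ell$ an even or odd number of times. Consider triples $(v,\eta_1,\eta_2)$ with

$$v\in Y\cup\{b\},\qquad\partial\eta_1=\{b\}\triangle\{v\},\qquad\partial\eta_2=Y\triangle\{v\}.$$

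Give each triple the weight $w(\eta_1)w(\eta_2)$. Give it the sign $-\chi(\eta_1)$ if $v=b$, and the sign $(-1)^{j-1}\chi(\eta_2)$ if $v=y_j$. The signed sum is the right side of (A1) minus the left side.

The set $\xi=\eta_1\triangle\eta_2$ consists of disjoint cycles and paths that pair up $Y\cup\{b\}$. Let $\lambda$ be the path starting at $v$, and let $v'$ be its other end. The map

$$(v,\eta_1,\eta_2)\mapsto(v',\eta_1\triangle\lambda,\eta_2\triangle\lambda)$$

is an involution. It preserves weights, because each edge of $\lambda$ lies in exactly one of $\eta_1$ and $\eta_2$. We check that it reverses signs.

A path of $\xi$ from $y_i$ to $y_m$, with $i<m$, bounds a disc together with an interval of the inner boundary. The points of $Y$ strictly inside that interval are paired among themselves, so their number is even. There are two cases:

- If the interval does not contain the start of $\ell$, the path crosses $\ell$ an even number of times, and $m-i-1$ is even.
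- If it does contain the start of $\ell$, the path crosses $\ell$ an odd number of times, and $k-(m-i+1)$ is even.

Since $k$ is odd, in both cases the path has $\chi=(-1)^{m-i+1}$. When $\{v,v'\}=\{y_i,y_m\}$, the ratio of the two signs is therefore $(-1)^{m-i}\chi(\lambda)=-1$.

When $\{v,v'\}=\{b,y_j\}$, the product of the two signs is $-(-1)^{j-1}\chi(\xi\setminus\lambda)$. The cycles of $\xi$ avoid $\lambda$, so they are contractible and have $\chi=1$. For a path from $y_i$ to $y_m$, the interval described above cannot contain $y_j$. Such a path therefore has $\chi=-1$ exactly when $i<j<m$. The number of these paths has the parity of $j-1$, so the product of the signs is again $-1$. ∎

## Appendix B: Dual correlations in a finite box

We prove (6). Splitting the sites does not change dual correlations, so we work in $E_n$.

By (5), $G(v)\ge c(1+|v|)^{-1/2}e^{-\tau(v)}$ for all $v$. Given $L\ge2$, choose $M$ so that the correlation between $o$ and $v$ in $E_M$ is at least $G(v)/2$ whenever $|v|\le L+2$.

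Move $x$ and $y$ into $B_{n-M}$, using at most $2M$ steps each. By (4), this costs at most a factor $w^{4M}$. Divide the segment between the new points into at most $3n/L+1$ pieces of length at most $L$, and round the division points to sites of $B_{n-M}$. The translates of $B_M$ centered at these sites lie in $B_n$. Multiplying correlations along this chain, using (4), gives

$$\log\langle\{x\}\triangle\{y\}\rangle_{E_n}\ge-\tau(y-x)-C\,(3n/L+1)\log L-CM,$$

where $C$ depends only on $\beta$. Since $L$ is arbitrary, (6) follows.
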